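\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\pEIS}{\textup{$p$-\textsc{Edge-Induced-Subgraph}}}

\title{\Large\bf A short proof that finding $k$-edge induced subgraphs\\
is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lin and
Chen~\cite{linchen} that it is fixed-parameter tractable to decide
whether a graph has an induced subgraph with exactly $k$ edges. Their
proof relies on first-order model-checking and on Gauss' Eureka
theorem. Ours needs only Ramsey's Theorem, a greedy construction and
an exchange argument. It also lowers the dependence on $k$ from at
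least triple exponential to $2^{O(k^4\log k)}$.
\end{abstract}

\section{Introduction}
The edge counts of the induced subgraphs of a graph can have large
gaps. In a complete graph, for instance, only the triangular numbers
$\binom{t}{2}$ occur, no matter how large the graph is. This paper
concerns the problem of recognizing the counts that do occur.

\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\pEIS}\\
\textit{Instance:} & A graph $G$ and an integer $k\ge 0$.\\
\textit{Parameter:} & $k$.\\
\textit{Problem:} & Does some induced subgraph of $G$ have exactly $k$ edges?
\end{tabular}}
\end{center}

Cai asked whether this problem is fixed-parameter
tractable~\cite{open}. For each $k$ the property is expressible in
first-order logic, so the answer is positive on graphs of bounded
degree~\cite{seese} and of bounded local tree-width~\cite{frigro}. As
reported in~\cite{linchen}, Cai settled the case of triangular $k$ by
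Ramsey's Theorem and random separation~\cite{caicha}.

Lin and Chen~\cite[Theorem~5.2]{linchen} answered the question in
full, and theirs is the only earlier proof we know of. They extend the
model-checking algorithm of Frick and Grohe~\cite{frigro}, which rests
on the theorems of Gaifman and Courcelle, and apply it to two classes
of graphs, called degree-extreme graphs and bridges. Any other graph
is decomposed up to two times and shown to be a positive instance, in
the last case by Gauss' theorem on sums of three triangular numbers.
They point out that the running time is at least triple exponential
in~$k$.

We prove their theorem without logic, tree-width or number theory. The
resulting algorithm is deterministic and takes time
$2^{O(k^4\log k)}+n^{O(1)}$ on every graph with $n$ vertices.

\paragraph{Our approach.}
We show that in a large graph one can either answer yes or delete some
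vertices without changing the answer. By Ramsey's Theorem we may
assume that we have found a large clique $A$. The complement of $G[A]$
then has many connected components, which we call co-components. The
key step is to add vertices to $A$ greedily, \emph{for as long as at
least $k$ co-components remain}.

If the final set $A$ has a large co-component, or many co-components
with a neighbor outside $A$, we can write down a $k$-edge induced
subgraph directly. Otherwise $A$, being large, has many small
co-components that are adjacent to all of the rest of $A$ and to
nothing else. A solution needs at most $2k$ vertices, so one of these
co-components is redundant.

Several ingredients have earlier sources. The two cases of
Lemma~\ref{lem:open} produce the subgraphs that Lin and Chen obtain
from their apex and clique matching structures, and the case
distinction is also theirs~\cite[Lemmas~3.4, 3.6 and~3.10]{linchen}.
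Deleting irrelevant vertices is a strategy of Robertson and
Seymour~\cite{robsey}, and keeping only a few of many interchangeable
pieces is standard in kernelization; see, e.g.,~\cite{lam,lammit}. Our
contribution is the choice of $A$, together with the observation that
its co-components can be assumed small. Everything we use is proved
below.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} contains notation and the form of Ramsey's
Theorem that we need. Section~\ref{sec:positive} treats the two kinds
of positive instances, and Section~\ref{sec:reduce} the deletion step.
The algorithm follows in Section~\ref{sec:algorithm}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Parameterized complexity.}
A problem with instances $(G,k)$ and parameter $k$ is
\emph{fixed-parameter tractable} if one algorithm decides all
instances in time $f(k)\cdot |V(G)|^{O(1)}$, where $f$ is computable.

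\paragraph{Graphs.}
Graphs $G=(V,E)$ are finite, simple and undirected. We write $N(v)$
for the set of neighbors of a vertex $v$. For $S\subseteq V$, the
subgraph induced by $S$ is $G[S]$, its number of edges is $e(S)$, and
$G-S:=G[V\setminus S]$. Given $k\ge 1$, we call $S$ a \emph{solution}
if $e(S)=k$. Removing the isolated vertices of $G[S]$ from a solution
$S$ leaves a solution with at most $2k$ vertices. In particular,
isolated vertices of $G$ are never needed.

\paragraph{Ramsey's Theorem for connected graphs.}
The following fact is classical; see~\cite[Proposition~9.4.1]{die}. We
include the proof to have an explicit bound and an algorithm.

\begin{lem}\label{lem:ramsey}
Let $a\ge 2$ and $b\ge 1$. Given a connected graph with at least
$a^{b^2}$ vertices, we can find in polynomial time a clique of size
$a$ or an induced tree with exactly $b$ edges.
\end{lem}

\begin{proof}
First we show that in any set $X$ of at least $a^b$ vertices we can
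find a clique of size $a$ or an independent set of size $b$. We use
induction on $b$, starting from the trivial case $b=0$. If some
$v\in X$ has at least $a^{b-1}$ non-neighbors in $X\setminus\{v\}$,
recurse on these, and add $v$ if an independent set is returned.
Otherwise, repeatedly pick a vertex of $X$ and discard it together
with its non-neighbors. Each step discards at most $a^{b-1}$ vertices,
so we can pick $a$ vertices, and they form a clique.

Hence a vertex of degree at least $a^b$ yields a clique of size $a$ or
an induced star with $b$ edges. If there is no such vertex, then at
most $\sum_{i=0}^{b-1}a^{bi}<a^{b^2}$ vertices lie within distance
$b-1$ of a fixed vertex $v$. By connectivity some vertex has distance
exactly $b$ from $v$, and a shortest path to it is an induced tree
with $b$ edges.
\end{proof}

\section{Two kinds of positive instances}\label{sec:positive}

In this section and the next we fix a graph $G=(V,E)$ and an integer
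$k\ge 3$. Write
\[
k=\binom{t}{2}+r \quad\text{with } 0\le r<t,
\qquad\text{and let}\qquad c:=k^{3k}.
\]
Then $t\ge 3$, so $t\le\binom{t}{2}$. It follows that $t+r\le k$ and
$t^2=2\binom{t}{2}+t\le 3k$.

\begin{defn}[\bf co-components and saturated sets]
The \emph{co-components} of a set $A\subseteq V$ are the vertex sets
of the connected components of the complement of $G[A]$. Thus any two
vertices from different co-components are adjacent in $G$. A
co-component is \emph{open} if one of its vertices has a neighbor in
$V\setminus A$, and \emph{closed} otherwise.

The set $A$ is \emph{saturated} if it has at least $k$ co-components,
while $A\cup\{v\}$ has fewer than $k$ co-components for every
$v\in V\setminus A$.
\end{defn}

\begin{lem}[\bf a large co-component]\label{lem:large}
If a saturated set has a co-component $C$ with $|C|\ge c$, then $G$
has a solution.
\end{lem}

\begin{proof}
The complement of $G[C]$ is connected and has at least
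$c\ge k^{(t-r)^2}$ vertices. Apply Lemma~\ref{lem:ramsey} to it with
$a=k$ and $b=t-r$.

If we get a clique, it is an independent set of size $k$ in $G$.
Together with one vertex from another co-component it induces a star
with $k$ edges.

If we get a tree, we have $t-r+1$ vertices of $C$ among which exactly
$t-r$ pairs are non-adjacent in $G$. Add one vertex from each of $r$
other co-components, which is possible as $r<k$. This creates no new
non-adjacent pair, so the resulting $t+1$ vertices induce
$\binom{t+1}{2}-(t-r)=k$ edges.
\end{proof}

\begin{lem}[\bf many open co-components]\label{lem:open}
If a saturated set $A$ has at least $k^2$ open co-components, then $G$
has a solution.
\end{lem}

\begin{proof}
From each open co-component choose one vertex with a neighbor outside
$A$. These vertices form a clique $U$ with $|U|\ge k^2$. Let
$W\subseteq V\setminus A$ be an inclusion-minimal set in which every
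vertex of $U$ has a neighbor.

\medskip\noindent
\textit{Case 1: some $w\in W$ has at least $r$ neighbors in $U$.}
Choose $r$ of them. Every co-component of $A$ contained in $N(w)$ is
also a co-component of $A\cup\{w\}$, so by saturation there are fewer
than $k$ of these. Hence at least $k^2-k-r\ge t-r$ co-components of
$A$ contain a non-neighbor of $w$ and none of the $r$ chosen vertices.
Choose one non-neighbor of $w$ from each of $t-r$ such co-components.
Altogether we have chosen a clique of size $t$ in which $w$ has
exactly $r$ neighbors. Adding $w$ gives a solution.

\medskip\noindent
\textit{Case 2: every $w\in W$ has fewer than $r$ neighbors in $U$.}
Then $r\ge 1$ and $|W|\ge k^2/r\ge k$. By minimality, each vertex of
$W$ has a neighbor in $U$ that is adjacent to no other vertex of $W$.
So there are distinct vertices $w_1,\ldots,w_k\in W$ and
$u_1,\ldots,u_k\in U$ such that $u_i$ and $w_j$ are adjacent exactly
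when $i=j$.

Put $e_i:=e(\{w_1,\ldots,w_i\})$, with $e_0=0$, and let $\ell$ be
least with $e_\ell+\ell\ge r$. Then $1\le \ell\le r$, and
$e_\ell\le e_{\ell-1}+(\ell-1)<r$ by the choice of $\ell$. Thus
$s:=r-e_\ell$ satisfies $1\le s\le \ell<t$. As $\ell+t\le r+t\le k$,
we can form the set
\[
S:=\{w_1,\ldots,w_\ell\}\cup\{u_{\ell-s+1},\ldots,u_{\ell-s+t}\}.
\]
Exactly $s$ of the $t$ vertices $u_i\in S$ have $i\le \ell$. Therefore
$e(S)=e_\ell+s+\binom{t}{2}=k$.
\end{proof}

\section{Reducible instances}\label{sec:reduce}

When a subset of a closed co-component is used in a solution, only its
number of vertices and its number of edges matter. This gives our
deletion rule.

\begin{lem}[\bf many closed co-components]\label{lem:closed}
Suppose we are given a set $A\subseteq V$ that has more than
$4k^2(k+1)$ closed co-components, all of size less than $c$. Then in
time $c^{2k}\cdot|V|^{O(1)}$ we can find a co-component $C$ such that
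$G$ has a solution if and only if $G-C$ has one.
\end{lem}

\begin{proof}
Say that a closed co-component \emph{realizes} the pair $(m,j)$ if it
has a subset $X$ with $|X|=m$ and $e(X)=j$. For each pair with
$1\le m\le 2k$ and $0\le j\le k$, mark $2k$ closed co-components that
realize it, or all of them if there are fewer. This requires
inspecting at most $c^{2k}$ subsets of each closed co-component. We
mark at most $4k^2(k+1)$ co-components in total, so some closed
co-component $C$ stays unmarked.

Every solution in $G-C$ is a solution in $G$. Conversely, let $S$ be a
solution in $G$ with $|S|\le 2k$, and suppose that $X:=S\cap C$ is
nonempty. Put $(m,j):=(|X|,e(X))$ and $T:=S\setminus X$. Since $C$
realizes $(m,j)$ but is unmarked, $2k$ other closed co-components were
marked for this pair. As $|T|<2k$, one of them, say $C'$, is disjoint
from $T$. Choose $Y\subseteq C'$ with $|Y|=m$ and $e(Y)=j$.

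Both $C$ and $C'$ are closed and disjoint from $T$, so
$N(v)\cap T=A\cap T$ for every $v\in X\cup Y$. Hence
\[
e(T\cup Y)=e(T)+j+m\cdot|A\cap T|=e(T\cup X)=k,
\]
and $T\cup Y$ is a solution in $G-C$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\begin{theo}\label{theo:main}
The problem \pEIS\ can be decided in time $2^{O(k^4\log k)}+n^{O(1)}$
on graphs with $n$ vertices. In particular, it is fixed-parameter
tractable.
\end{theo}

\begin{proof}
For $k\le 2$ we try all sets of at most four vertices. For $k\ge 3$
let $c=k^{3k}$ as before, put $M:=k\cdot c^{2k^2}=k^{6k^3+1}$, and
proceed as follows.
\begin{enumerate}
\item Delete all isolated vertices. If fewer than $M$ vertices remain,
  decide the instance by trying all sets of at most $2k$ vertices, and
  stop.

\item If $G$ has at least $k$ connected components, accept. Otherwise
  apply Lemma~\ref{lem:ramsey} with $a=c^2$ and $b=k$ to a largest
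  component. If it returns a tree, accept. If it returns a clique,
  call this clique $A$.

\item While there is a vertex $v\notin A$ such that $A\cup\{v\}$ has
  at least $k$ co-components, add one such vertex to $A$.

\item If $A$ has a co-component of size at least $c$, or at least
  $k^2$ open co-components, accept.

\item Delete from $G$ the co-component given by
  Lemma~\ref{lem:closed}, and return to Step~1.
\end{enumerate}

We first check correctness. In Step~2 every component contains an
edge, so $k$ components provide an induced matching with $k$ edges. If
there are fewer components, a largest one has at least
$M/k=(c^2)^{k^2}$ vertices. Then Lemma~\ref{lem:ramsey} applies, and
the vertex set of a tree it returns is a solution.

Step~3 starts with $c^2\ge k$ singleton co-components, so it ends with
a saturated set $A$ of size at least $c^2$. By Lemmas~\ref{lem:large}
and~\ref{lem:open}, Step~4 accepts only positive instances. If we
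reach Step~5, all co-components have size less than $c$, so there are
more than $c$ of them. Fewer than $k^2$ are open, and
$c-k^2\ge k^9-k^2>4k^2(k+1)$. Thus Lemma~\ref{lem:closed} applies, and
the deletion preserves the answer.

Step~5 always deletes a vertex, so there are at most $n$ rounds.
Steps~2--5 are executed only if $n\ge M\ge c^{2k}$, and therefore take
time $n^{O(1)}$ with an exponent independent of $k$. The exhaustive
search in Step~1 is performed at most once, and takes time
$M^{2k+O(1)}=2^{O(k^4\log k)}$.
\end{proof}

\begin{rem}
Without the exhaustive search, the algorithm is a kernelization: in
polynomial time it either accepts or reduces $G$ to an equivalent
induced subgraph with fewer than $k^{6k^3+1}$ vertices. Moreover, the
constructions in Section~\ref{sec:positive} take polynomial time. So
on positive instances we can also output a solution within the time
bound of Theorem~\ref{theo:main}.
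\end{rem}

\end{document}
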